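\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title{Finitely quasinilpotent Banach algebras which are not compactly
quasinilpotent exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle a problem left open by Shulman and Turovskii, by showing that
compact quasinilpotence, tensor radicality and finite quasinilpotence are
three different properties of Banach algebras. In particular, a null
sequence in a Banach algebra can have positive joint spectral radius although
every finite subset of the algebra has joint spectral radius zero.
\end{abstract}

\section{Introduction}

The joint spectral radius of a bounded subset $S$ of a complex Banach algebra
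was introduced by Rota and Strang \cite{rs}. It is
\[
\rho(S)=\lim_{n\to\infty}\ \sup_{a_1,\dots,a_n\in S}\|a_1\cdots a_n\|^{1/n}.
\]
Its vanishing has been studied in connection with invariant subspaces and
topological radicals; see \cite{st0}, \cite{st1}, \cite{st2} and \cite{kst}.
A Banach algebra $A$ is called \emph{finitely quasinilpotent} if $\rho(S)=0$
for every finite $S\subseteq A$, and \emph{compactly quasinilpotent} if this
holds for every precompact $S$. It is called \emph{tensor radical} if the
projective tensor product $A\pt C$ is Jacobson radical for every Banach
algebra $C$.

In 2005, Shulman and Turovskii \cite[Theorems 4.28 and 4.29]{st1} showed that
\[
\text{compactly quasinilpotent}\ \Longrightarrow\ \text{tensor radical}\
\Longrightarrow\ \text{finitely quasinilpotent},
\]
and the converse implications were left open. The three properties agree for
commutative algebras, and by \cite{st2} they agree for hypocompact algebras.
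We know of no published example separating any two of them. Here we prove
that neither implication can be reversed.

\begin{theorem}\label{first}
There is a separable, finitely quasinilpotent Banach algebra $A$ such that
$A\pt A$ is not radical. The underlying space of $A$ is a Hilbert space, and
$A$ is isomorphic to a norm closed algebra of operators on a Hilbert space.
\end{theorem}

\begin{theorem}\label{second}
There is a separable, tensor radical Banach algebra $B$ containing a sequence
which converges to zero and has positive joint spectral radius.
\end{theorem}

Each of the three properties defines a largest ideal in a Banach algebra.
The largest compactly quasinilpotent ideal can be factored out without
changing the joint spectral radius of any precompact set, and this is a step
in the proof of the generalized Berger--Wang formula \cite{st2}.
Theorem~\ref{second} shows that neither of the other two ideals can take its
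place.

The closest earlier examples concern other pairs of conditions. Dixon and
M\"uller \cite{dm} found a Banach algebra whose elements are quasinilpotent
uniformly on the unit ball, while the unit ball itself has positive joint
spectral radius. Guinand \cite{gu} found two operators which generate a
semigroup of nilpotent operators and have positive joint spectral radius.
The set in the first example is not compact, and in the second the closed
algebra generated is not radical.

Our method comes from Smoktunowicz's construction \cite{sm} of an infinite
dimensional affine algebra with nil tensor square. She divides words into
blocks at a sequence of scales, and shows that the products to be annihilated
meet each block in a linear space of small dimension. She then chooses
functionals on the blocks which vanish on these spaces, and passes to the
largest ideal contained in the resulting subspace. We follow this scheme. Her
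conditions are quadratic and are solved by the Nullstellensatz, whereas ours
are linear and are solved by a dimension count.

Two additions are needed. First, every scale has its own very large alphabet.
This lets us annihilate products from every finite set, and still keep half
of the dimension of each block. Second, a weight turns vanishing in low
degrees into decay of norms.

The use of the polynomial growth of symmetric powers goes back to Golod
\cite{go}. The lower bound in Theorem~\ref{first} is a sum of squares, in the
spirit of Puczy{\l}owski's theorem on tensor squares over ordered fields,
recalled in \cite{sm}. The infinite word used for Theorem~\ref{second} is of
Toeplitz type \cite{jk}.

\section{Notation and plan}

All algebras are complex and need not have an identity. Recall that a Banach
algebra is radical exactly when each of its elements has spectral radius zero.

Both constructions use integers $m_j\ge1$, chosen inductively, and the
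\emph{scales}
\[
\ell_1=1,\qquad \ell_{j+1}=(m_j+1)\ell_j .
\]
Since $\ell_j\ge2^{j-1}$, we have
\begin{equation}\label{sum}
\sum_{j\ge1}\frac{j}{\ell_j}\le4 .
\end{equation}
Positive integers will be called \emph{positions}, and intervals are intervals
of positions. A position has \emph{class} $j$ if it is divisible by $\ell_j$
but not by $\ell_{j+1}$. A \emph{$j$-block} is an interval
\[
\{k\ell_{j+1}+1,\dots,(k+1)\ell_{j+1}-1\},\qquad k\ge0 .
\]
It has $m_j$ positions of class $j$, and all its other positions have smaller
class. For $j<J$, the interval $\{1,\dots,\ell_J-1\}$ contains exactly
$\ell_J/\ell_{j+1}$ of the $j$-blocks.

We also choose disjoint finite alphabets $X_1,X_2,\dots$, with union $X$.
The length of a word $u$ in $X$ is $l(u)$. Let $F(n)$ be the Hilbert space
which has the words of length $n$ as an orthonormal basis, and denote its
norm by $|\cdot|$. Concatenation gives a product
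$F(a)\times F(b)\to F(a+b)$ with $|pq|=|p|\,|q|$. We write $M_j$ for the
number of letters in $X_j$, and $H_j\subseteq F(1)$ for their span.

\medskip
{\bf The argument is arranged as follows.}
\begin{itemize}
\item In Section~\ref{small} we define spaces $W_j\subseteq H_j^{\otimes m_j}$
and show that they have at most half of the full dimension.
\item In Section~\ref{ideal} their orthogonal complements are used to define
an ideal $I$. Modulo $I$, a product of $N$ elements from a finite set begins
in a degree which grows faster than linearly in $N$.
\item In Section~\ref{weights} we find a weight adapted to this growth.
\item In Section~\ref{prooffirst} we complete the quotient by $I$ and prove
Theorem~\ref{first}.
\item In Section~\ref{proofsecond} the spaces on the blocks are replaced by
single words, which gives Theorem~\ref{second}.
\end{itemize}

\section{Embedding products in small linear spaces}\label{small}

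Fix $j$, and suppose that $\ell_j$ and $X_1,\dots,X_{j-1}$ have been chosen.
In this section we choose $M=M_j$ and $m=m_j$. Put
\[
\ell=\ell_j,\qquad L=(m+1)\ell,\qquad d=16j\ell,\qquad
Y=X_1\cup\dots\cup X_{j-1},
\]
and let $y$ be the number of letters in $Y$. The factors of
$H_j^{\otimes m}$ are indexed by the positions $\ell,2\ell,\dots,m\ell$ of the
block $\Delta=\{1,\dots,L-1\}$.

A \emph{pattern} $\pi$ consists of the following data:
\begin{itemize}
\item[1.] a family of disjoint intervals in $\Delta$, each of length at most
$d$, which together contain at least $m/(4j)$ multiples of $\ell$;
\item[2.] a colour from $\{1,\dots,j\}$ for each of these intervals;
\item[3.] a letter from $Y$ at each position of $\Delta$ not divisible by
$\ell$.
\end{itemize}
Two intervals of $\pi$ are \emph{alike} if they have the same colour, one is
a translate of the other by a multiple of $\ell$, and they carry the same
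letters at corresponding positions. Exchanging two alike intervals by this
translation permutes the factors of $H_j^{\otimes m}$.

Let $W(\pi)$ be the space of tensors fixed by all such exchanges, and define
\[
W_j=\sum_\pi W(\pi).
\]

\begin{lemma}\label{count}
The numbers $M$ and $m$ can be chosen so that $m\ge24j$ and
$\dim W_j\le M^m/2$.
\end{lemma}

\begin{proof}
Put
\[
\kappa=\big((y+1)(j+2)\big)^{\ell},\qquad \tau=jd\ell(y+1)^d .
\]
These numbers do not depend on $M$ or $m$.

To specify a pattern, it is enough to record two things at each position.
The first is its letter, if it has one. The second is whether it lies outside
the intervals, begins an interval of a given colour, or continues an interval.
Hence there are at most $((y+1)(j+2))^L=\kappa^{m+1}$ patterns.

In a given pattern, the likeness class of an interval is determined by its
colour, its length, its first position modulo $\ell$, and its letters. So
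there are at most $\tau$ likeness classes. Consider a class of $N$ intervals,
each containing $k\ge1$ multiples of $\ell$. Then $N\le m$ and $k\le d$. The
tensors on these $Nk$ factors which are fixed by the exchanges form the
$N$-th symmetric power of $H_j^{\otimes k}$, whose dimension is at most
$(m+1)^{M^d}$. At most $m-m/(4j)$ factors lie outside all the intervals.
Therefore
\[
\dim W(\pi)\le(m+1)^{\tau M^d}\,M^{m-m/(4j)} .
\]

Take $M=(2\kappa)^{4j}$. Summing over the patterns gives
\[
\frac{\dim W_j}{M^m}\le\kappa^{m+1}(m+1)^{\tau M^d}(2\kappa)^{-m}
=\kappa\,(m+1)^{\tau M^d}\,2^{-m}.
\]
With $M$ fixed, the right side tends to zero as $m\to\infty$.
\end{proof}

We make these choices for $j=1,2,\dots$ in turn, and let $E_j$ be the
orthogonal complement of $W_j$ in $H_j^{\otimes m_j}$. Thus
\begin{equation}\label{half}
\dim E_j\ge M_j^{m_j}/2 .
\end{equation}
Each $W(\pi)$ is the fixed space of a group of permutations of the basis
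words. So $W_j$ and $E_j$ are spanned by vectors with real coordinates.

The next lemma explains why patterns arise in products.

\begin{lemma}\label{cut}
Let an interval of length $n$ be cut into $N$ nonempty intervals, called
pieces, where $N\ge4\ell_{j+1}$ and $n\le jN$. Then there is a $j$-block
$\Delta$ such that the pieces which are contained in $\Delta$ and have length
at most $d$ together contain at least $m/(4j)$ positions of class $j$.
\end{lemma}

\begin{proof}
Here $L=\ell_{j+1}$. The given interval meets at most $n/L+2\le2jN/L$ of the
intervals $\{kL+1,\dots,(k+1)L\}$. One of these therefore contains the last
positions of at least $L/(2j)$ pieces. All but at most two of those pieces
lie in the corresponding $j$-block $\Delta$.

The pieces contained in $\Delta$ are consecutive, and at most $L/d$ of them
have length greater than $d$. So the remaining ones cover at least
$L/(2j)-2-L/d$ positions, and their union consists of at most $L/d+1$
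intervals. An interval of length $\lambda$ in $\Delta$ contains at least
$\lambda/\ell-1$ positions of class $j$. Since $L/d=(m+1)/(16j)$, the number
of positions of class $j$ in the union is at least
\[
\frac1\ell\Big(\frac L{2j}-2-\frac Ld\Big)-\frac Ld-1
\ \ge\ \frac{3(m+1)}{8j}-3\ \ge\ \frac m{4j}.
\]
The last inequality uses $m\ge24j$.
\end{proof}

\section{Definition of the ideal $I$}\label{ideal}

Let $J\ge2$. A word of length $\ell_J-1$ is \emph{regular} if, for every $j$,
its letters at the positions of class $j$ belong to $X_j$. Group the positions
of class $j$ according to the $j$-block in which they lie. This identifies
the span of the regular words with a tensor product having one factor
$H_j^{\otimes m_j}$ for each $j<J$ and each $j$-block in
$\{1,\dots,\ell_J-1\}$.

Let $V_J\subseteq F(\ell_J-1)$ be the tensor product of the corresponding
subspaces $E_j$. It has an orthonormal basis of real vectors, and
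\begin{equation}\label{dimV}
\dim V_J=\prod_{j<J}(\dim E_j)^{\ell_J/\ell_{j+1}} .
\end{equation}

For $n\ge1$, let $I(n)$ be the set of all $r\in F(n)$ such that $urv$ is
orthogonal to $V_J$ whenever $J\ge2$ and $u,v$ are words, possibly empty, with
$l(u)+n+l(v)=\ell_J-1$. Each $I(n)$ is a closed subspace. Multiplication by a
word of length $a$, on either side, maps $I(n)$ into $I(n+a)$. By continuity
the same holds for multiplication by any element of $F(a)$. Thus
$I=\bigoplus_n I(n)$ is an ideal of $\bigoplus_{n\ge1}F(n)$.

Give $R(n)=F(n)/I(n)$ the quotient Hilbert norm, again denoted by $|\cdot|$.
Then $|pq|\le|p|\,|q|$ for $p\in R(a)$ and $q\in R(b)$. Let
$\widehat R=\prod_{n\ge1}R(n)$ be the algebra of formal series
$f=\sum_n f_n$ with $f_n\in R(n)$.

\begin{proposition}\label{order}
Let $g_1,\dots,g_j\in\widehat R$ and $N\ge4\ell_{j+1}$. Then every product
$g_{i_1}\cdots g_{i_N}$ has zero components in all degrees $n\le jN$.
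\end{proposition}

\begin{proof}
Choose $p_{i,a}\in F(a)$ representing the component of degree $a$ of $g_i$.
The component of degree $n$ of the product is represented by a finite sum of
elements
\[
r=p_{i_1,a_1}\cdots p_{i_N,a_N},\qquad a_1+\dots+a_N=n .
\]
We will show that each such $r$ lies in $I(n)$.

Take $J,u,v$ as in the definition of $I(n)$, and put $z=urv$. Note that
$J>j$, because $\ell_J>n\ge N>\ell_{j+1}$. The factors of $r$ cut the interval
$\{l(u)+1,\dots,l(u)+n\}$ into $N$ pieces. Let $\Delta$ be the $j$-block given
by Lemma~\ref{cut}. It meets $\{1,\dots,\ell_J-1\}$, so it is contained in
that interval.

At every position other than the positions of class $j$ in $\Delta$, fix a
letter from the alphabet of its class. The coefficients of $z$ at the regular
words having these letters form a tensor $z'\in H_j^{\otimes m_j}$. The factor
of $V_J$ belonging to $\Delta$ is $E_j=W_j^\perp$. So, to prove $z\perp V_J$,
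it suffices to show that $z'\in W_j$ for every such choice of letters.

Translate $\Delta$ to the first $j$-block, and form a pattern $\pi$ as
follows. Its intervals are the pieces of length at most $16j\ell_j$ contained
in $\Delta$. The piece occupied by $p_{i,a}$ has colour $i$. The letters are
those we have fixed. By Lemma~\ref{cut}, this is a pattern.

Since $z$ is a product, $z'$ is the tensor product of the tensors obtained in
the same way from $u$, from the factors of $r$, and from $v$; some of these
are scalars. Two alike pieces are occupied by the same element $p_{i,a}$.
Their positions of class $j$ correspond to each other, and the same letters
are fixed at their other positions. They therefore contribute equal tensors,
and exchanging them does not change $z'$. Hence
$z'\in W(\pi)\subseteq W_j$.
\end{proof}

\section{A short section on weights}\label{weights}

\begin{lemma}\label{weight}
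Let $0=d_0\le d_1\le d_2\le\dots$ tend to infinity, and put
\[
h(n)=\min_{k\ge0}\,(2^{-k}n+d_k).
\]
If $a,b\ge2^kd_k$, then $h(a+b)\le h(a)+h(b)-d_k$.
\end{lemma}

\begin{proof}
For $i<k$ we have
\[
2^{-i}a+d_i\ge2\cdot2^{-k}a\ge2^{-k}a+d_k .
\]
So the minimum defining $h(a)$ is attained at some index $i\ge k$. Likewise
the minimum defining $h(b)$ is attained at some $i'\ge k$. By symmetry we may
assume that $i\ge i'$. Then
\[
h(a+b)\le2^{-i}(a+b)+d_i\le h(a)+2^{-i'}b=h(a)+h(b)-d_{i'},
\]
and $d_{i'}\ge d_k$.
\end{proof}

\section{Proof of Theorem \ref{first}}\label{prooffirst}

For $k\ge1$ put
\[
j(k)=k2^k,\qquad N_k=4\ell_{j(k)+1},\qquad d_k=kN_k,
\]
and let $d_0=0$. Let $h$ be as in Lemma~\ref{weight}, and put
$\omega(n)=3ne^{h(n)}$, so that $\omega(n)\ge1$. Define
\[
A=\Big\{f\in\widehat R:\ \|f\|^2=\sum_{n\ge1}\omega(n)^2|f_n|^2<\infty\Big\}.
\]
This is a separable Hilbert space. Let $A_k$ be the subspace of those $f$ with
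$f_n=0$ for all $n<2^kd_k$. In particular, $A_0=A$.

\medskip
{\bf Step 1.} \emph{If $f,g\in A_k$, then $fg\in A_k$ and}
\begin{equation}\label{gain}
\|fg\|\le e^{-d_k}\|f\|\,\|g\| .
\end{equation}

Write $\alpha_a=\omega(a)|f_a|$ and $\beta_b=\omega(b)|g_b|$. Whenever
$\alpha_a\beta_b\ne0$, Lemma~\ref{weight} gives
\[
\frac{\omega(a+b)}{\omega(a)\omega(b)}
\le\frac{e^{-d_k}}3\Big(\frac1a+\frac1b\Big).
\]
Moreover,
\[
\sum_{a+b=n}\Big(\frac1a+\frac1b\Big)^2\le4\sum_{a\ge1}\frac1{a^2}<9 .
\]
By the Cauchy--Schwarz inequality,
\[
\omega(n)^2|(fg)_n|^2\le e^{-2d_k}\sum_{a+b=n}\alpha_a^2\beta_b^2 .
\]
Summing over $n$ proves \eqref{gain}. It is clear that $fg$ has no components
of degree less than $2^kd_k$.

The case $k=0$ shows that $A$ is a Banach algebra. Left multiplication
represents $A$ on the Hilbert space $\mathbb C1\oplus A$. This representation
is bounded, and it is bounded below because $f\cdot1=f$. So it is an
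isomorphism onto a norm closed algebra of operators.

\medskip
{\bf Step 2.} \emph{The algebra $A$ is finitely quasinilpotent.}

Let $S$ be a finite subset of the unit ball, and let $k$ be at least the
number of elements of $S$. Apply Proposition~\ref{order} with $j=j(k)$,
repeating elements of $S$ if necessary. A product of $N_k$ elements of $S$ has
zero components in all degrees up to $j(k)N_k=2^kd_k$. Hence it lies in the
unit ball of $A_k$.

By \eqref{gain}, a product of $qN_k$ elements of $S$ has norm at most
$e^{-(q-1)d_k}$. Letting $q\to\infty$, we get
\[
\rho(S)\le e^{-d_k/N_k}=e^{-k}.
\]
Since $k$ can be arbitrarily large, $\rho(S)=0$.

\medskip
{\bf Step 3.} \emph{The algebra $A\pt A$ is not radical.}

We use the same symbol for a word and its image in $A$. Put
$\delta_j=2^{-j}/M_j$ and
\[
T=\sum_{j\ge1}\delta_j\sum_{x\in X_j}x\otimes x .
\]
Every letter has norm at most $\omega(1)$, so this series converges absolutely
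in $A\pt A$. Hence
\[
T^n=\sum_{l(w)=n}\delta(w)\,w\otimes w,
\]
where $\delta(w)$ contains one factor $\delta_j$ for each occurrence in $w$ of
a letter of $X_j$.

Let $n=\ell_J-1$, and let $e_1,\dots,e_D$ be a real orthonormal basis of
$V_J$. Since $I(n)\perp V_J$, the bilinear form
\[
\varphi(f,g)=\sum_{i=1}^D\langle f_n,e_i\rangle\langle g_n,e_i\rangle
\]
is well defined on $A\times A$. By Bessel's inequality,
\[
|\varphi(f,g)|\le|f_n|\,|g_n|\le\|f\|\,\|g\| .
\]
So $\varphi$ defines a functional of norm at most one on $A\pt A$.

The vectors $e_i$ are supported on regular words. On those words $\delta(w)$
has the constant value
\[
\delta=\prod_{j<J}\delta_j^{\,m_j\ell_J/\ell_{j+1}} .
\]
As the $e_i$ are real, $\sum_w\langle w,e_i\rangle^2=1$ for each $i$.
Therefore $\varphi(T^n)=\delta D$. By \eqref{dimV} and \eqref{half},
\[
\|T^n\|\ge\prod_{j<J}\big(\delta_j^{m_j}\dim E_j\big)^{\ell_J/\ell_{j+1}}
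\ge\prod_{j<J}2^{-(jm_j+1)\ell_J/\ell_{j+1}} .
\]
Now $(jm_j+1)/\ell_{j+1}\le j/\ell_j$, so \eqref{sum} gives
$\|T^n\|\ge16^{-\ell_J}=16^{-n-1}$. Letting $J\to\infty$, we see that $T$ has
spectral radius at least $1/16$. This proves Theorem~\ref{first}. \qed

\section{Proof of Theorem \ref{second}}\label{proofsecond}

We keep the terminology of positions and classes, but choose the scales and
alphabets afresh. Given $\ell_j$, take an integer $r_j\ge e^{1+2j\ell_j}$, and
put
\[
Q_j=r_j\ell_j,\qquad D_j=(4jQ_j)^2 .
\]
Choose $m_j$ so large that $\ell_{j+1}>2Q_jD_j$. Since $r!\ge(r/e)^r$, we have
\begin{equation}\label{choice}
\frac1{r_j!}\le e^{-2jQ_j},\qquad e^{-\sqrt{D_j}/2}=e^{-2jQ_j}.
\end{equation}

Let $X_j=\{x_{j,1},\dots,x_{j,m_j}\}$. Define an infinite word $\mathbf w$ by
placing $x_{j,i}$ at every position congruent to $i\ell_j$ modulo
$\ell_{j+1}$. Thus the positions of class $j$ in each $j$-block carry the
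letters of $X_j$ in order. Let $\mathcal L$ be the set of nonempty finite
words occurring in $\mathbf w$.

Put $\nu(u)=e^{\sqrt{l(u)}}$, and let $B$ be the space of series
$\sum_{u\in\mathcal L}\lambda_uu$ with finite norm
$\sum_u|\lambda_u|\nu(u)$. The product of $u,v\in\mathcal L$ is their
concatenation if this belongs to $\mathcal L$, and is zero otherwise. The set
$\mathcal L$ is closed under taking nonempty subwords, and
$\nu(uv)\le\nu(u)\nu(v)$. So $B$ is a separable Banach algebra.

We first prove a supporting lemma.

\begin{lemma}\label{random}
Fix $j$ and write $Q=Q_j$. Let $u_1,\dots,u_Q$ be independent random words
with a common distribution on $\mathcal L$. Let $\Omega$ be the event that all
of them have length at most $D_j$ and that $u_1\cdots u_Q\in\mathcal L$. Then
$\Omega$ has probability at most $1/r_j!$.
\end{lemma}

\begin{proof}
Write $L=\ell_{j+1}$. Call a word in $\mathcal L$ \emph{anchored} if it
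contains a letter of some $X_k$ with $k\ge j$. Such a letter occurs in
$\mathbf w$ only at positions in a single residue class modulo $L$. Hence all
occurrences of an anchored word $u$ begin in a single residue class
$\theta(u)$ modulo $L$.

Suppose that $(u_1,\dots,u_Q)\in\Omega$, and consider an occurrence of
$u_1\cdots u_Q$ in $\mathbf w$. Any $\ell_j$ consecutive factors cover a
multiple of $\ell_j$. So at least $Q/\ell_j=r_j$ factors are anchored.

The whole occurrence has length at most $QD_j<L/2$. Therefore, if $s<t$ and
$u_s,u_t$ are anchored, then $\theta(u_t)-\theta(u_s)$ has a representative
strictly between $0$ and $L/2$. A residue and its negative cannot both have
such a representative. It follows that every nontrivial permutation of the
anchored factors among their places gives a sequence outside $\Omega$.

For $Z\subseteq\{1,\dots,Q\}$, let $\Gamma_Z$ be the event that the anchored
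factors are exactly those with indices in $Z$. The $|Z|!$ images of
$\Omega\cap\Gamma_Z$ under the permutations of $Z$ lie in $\Gamma_Z$ and have
equal probabilities. By the previous paragraph they are disjoint. Also,
$\Omega\cap\Gamma_Z$ is empty unless $|Z|\ge r_j$. Hence
\[
\mathbb P(\Omega\cap\Gamma_Z)\le\mathbb P(\Gamma_Z)/r_j!
\]
for every $Z$. Summing over $Z$ proves the lemma.
\end{proof}

{\bf Step 1.} \emph{The algebra $B$ is tensor radical.}

Let $C$ be a Banach algebra, and let $t\in B\pt C$ have norm one. Since $B$ is
a weighted $\ell^1$ space, we can write
\[
t=\sum_{u\in\mathcal L}u\otimes c_u,\qquad
\sum_{u\in\mathcal L}\nu(u)\|c_u\|=1 .
\]
Fix $j$, put $N=2Q_j$, and choose $u_1,\dots,u_N$ independently, giving the
word $u$ probability $\nu(u)\|c_u\|$. Expanding $t^N$, we obtain
\begin{equation}\label{expect}
\|t^N\|\le\mathbb E\left[\mathbf 1_{\{u_1\cdots u_N\in\mathcal L\}}\,
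\frac{\nu(u_1\cdots u_N)}{\nu(u_1)\cdots\nu(u_N)}\right].
\end{equation}
The quotient in \eqref{expect} is always at most one. There are two cases.

\smallskip
{\bf Case 1.} At least two of the words have length greater than $D_j$. For
$a\ge b$ we have $\sqrt{a+b}\le\sqrt a+\frac12\sqrt b$. Apply this to the
lengths of those two words, and use subadditivity of the square root for the
other lengths. The quotient is then at most $e^{-\sqrt{D_j}/2}$.

\smallskip
{\bf Case 2.} At most one word has length greater than $D_j$. If
$u_1\cdots u_N\in\mathcal L$, then the first $Q_j$ words or the last $Q_j$
words belong to the event $\Omega$ of Lemma~\ref{random}. This has probability
at most $2/r_j!$.

\smallskip
By \eqref{choice}, the two cases together give $\|t^N\|\le3e^{-jN}$. So the
spectral radius of $t$ is at most $3e^{-j}$ for every $j$, and is therefore
zero. Hence $B\pt C$ is radical.

\medskip
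{\bf Step 2.} \emph{The algebra $B$ is not compactly quasinilpotent.}

Let
\[
S=\{2^{-j}x_{j,i}:\ j\ge1,\ 1\le i\le m_j\}.
\]
For each $j$ there are only finitely many of these elements, and they have
norm $2^{-j}e$. So $S$ can be arranged as a sequence converging to zero.

Let $w$ be the initial segment of $\mathbf w$ of length $n=\ell_J-1$. It
contains at most $\ell_J/\ell_j$ occurrences of letters from $X_j$, and
$\nu(w)\ge1$. By \eqref{sum}, the product of $n$ elements of $S$ which spells
$w$ has norm at least
\[
\prod_{j<J}2^{-j\ell_J/\ell_j}\ge16^{-\ell_J}=16^{-n-1}.
\]
Letting $J\to\infty$ gives $\rho(S)\ge1/16$. This proves
Theorem~\ref{second}. \qed

\begin{thebibliography}{99}

\bibitem{dm} P. G. Dixon and V. M\"uller, \emph{A note on topologically
nilpotent Banach algebras}, Studia Math. 102 (1992), 269--275.

\bibitem{go} E. S. Golod, \emph{On nil-algebras and finitely approximable
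$p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 273--276.

\bibitem{gu} P. S. Guinand, \emph{On quasinilpotent semigroups of operators},
Proc. Amer. Math. Soc. 86 (1982), 485--486.

\bibitem{jk} K. Jacobs and M. Keane, \emph{$0$-$1$-sequences of Toeplitz
type}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 13 (1969), 123--131.

\bibitem{kst} E. Kissin, V. S. Shulman and Yu. V. Turovskii, \emph{From
Lomonosov lemma to radical approach in joint spectral radius theory},
arXiv:2005.02743.

\bibitem{rs} G.-C. Rota and W. G. Strang, \emph{A note on the joint spectral
radius}, Indag. Math. 22 (1960), 379--381.

\bibitem{st0} V. S. Shulman and Yu. V. Turovskii, \emph{Joint spectral radius,
operator semigroups, and a problem of W. Wojty\'nski}, J. Funct. Anal. 177
(2000), 383--441.

\bibitem{st1} V. S. Shulman and Yu. V. Turovskii, \emph{Topological radicals,
I. Basic properties, tensor products and joint quasinilpotence}, Banach Center
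Publ. 67 (2005), 293--333; arXiv:1208.4573.

\bibitem{st2} V. S. Shulman and Yu. V. Turovskii, \emph{Application of
topological radicals to calculation of joint spectral radii}, arXiv:0805.0209.

\bibitem{sm} A. Smoktunowicz, \emph{Infinitely dimensional, affine nil
algebras $A\otimes A^{op}$ and $A\otimes A$ exist}, arXiv preprint, March 2014.

\end{thebibliography}
\end{document}
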